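\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{question}{Question}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Entropy Power Inequalities without Commutativity:
Pollard's Theorem in Torsion-Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Pollard's inequality for the number of representations of a product
holds in every torsion-free group, commutative or not. To our knowledge, only its
first two cases, due to Kemperman and to Dicks and Ivanov, were known in this
generality. We deduce a sharp anti-concentration inequality for products of
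independent random variables. We also deduce that the entropy power inequality holds
in every torsion-free group, with an error that is exponentially small in the entropy.
In contrast, its fractional refinements survive only for hypergraphs of intervals,
and Tao's monotonicity conjecture, recently proved for abelian groups, is false in
the Klein bottle group.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The entropy and the entropy power of a discrete random variable $X$ with probability
mass function $f$ are
\[
H(X)=-\sum_x f(x)\log f(x), \qquad \N(X)=e^{2H(X)} .
\]
Logarithms are natural, and all discrete random variables below have finite support.
They take values in a group $G$, written multiplicatively, which is assumed to be
\emph{torsion-free}: only the identity has finite order. We write $h$ for differential
entropy on $\R$. The entropy power inequality (EPI) of Shannon \cite{Sha48} and
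Stam \cite{Sta59} says that probability densities $u,v$ on $\R$ with finite entropies satisfy
\begin{equation}\label{eq:epi}
e^{2h(u*v)}\geq e^{2h(u)}+e^{2h(v)} .
\end{equation}

There are two reasons to look for an analogue of \eqref{eq:epi} in $G$. The first is
that such an inequality gives a universal rate at which random walks spread out.
The second is that it would be the entropic counterpart of the inequality
$|AB|\geq |A|+|B|-1$, which Kemperman \cite{Kem56} proved for nonempty finite subsets
of an arbitrary torsion-free group.

When $G$ is abelian, much is known. For i.i.d.\ $X$ and $X'$, Tao \cite{Tao10} proved that
\begin{equation}\label{eq:tao}
H(XX')\geq H(X)+\tfrac12\log 2-o(1) \quad\text{as } H(X)\to\infty ,
\end{equation}
and that the constant is optimal. Recently Wang \cite{Wan26} removed the assumption of
identical distributions, and Liu \cite{Liu26} proved Tao's conjectured extension to more
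summands. Other discrete EPIs may be found in \cite{HAT14,MWW21}. All of these results
assume commutativity. The purpose of this note is to determine what remains true without it.

Our approach has parallels with the study of the Stam region by Madiman and Ghassemi \cite{MG}.
They examine set functions attached to sums for supermodularity and fractional
superadditivity. They obtain their main inequality by verifying it only at the extreme
points of a polytope, where it becomes combinatorial. We use this reduction for Theorem~\ref{thm:frac}, and a similar one applies to the laws
of the factors. The extreme laws are uniform distributions on finite sets, so we are led
to a counting problem. Entropy power is not supermodular \cite{MG}, but the relevant
counting function is, and this will take the place of commutativity.

\begin{defn}
For finite sets $A,B\subset G$, let
\[
r_{A,B}(x)=|\{(y,z)\in A\times B: yz=x\}| ,
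\qquad A\cdot_i B=\{x\in G: r_{A,B}(x)\geq i\} .
\]
\end{defn}

For subsets of the cyclic group of prime order $p$, and $1\leq t\leq\min\{|A|,|B|\}$,
Pollard \cite{Pol74} proved that
$\sum_{i=1}^t|A\cdot_i B|\geq t\min\{p,|A|+|B|-t\}$. Extensions to other abelian groups
are given in \cite{GR05,HS08,Gry10}. For noncommutative groups, the case $t=1$ is Kemperman's
theorem, and the case $t=2$ was proved by Dicks and Ivanov \cite{DI08} in their work on
intersections of subgroups of free products. As far as we know, every case $t\geq 3$
has remained open. Our main result settles all of them for torsion-free groups.

\begin{thm}\label{thm:pollard}
Let $A,B$ be finite subsets of a torsion-free group. For every integer $t$ with
$1\leq t\leq\min\{|A|,|B|\}$,
\[
\sum_{i=1}^t|A\cdot_i B|\geq t\,(|A|+|B|-t).
\]
\end{thm}

Equality holds for every $t$ when $A$ and $B$ consist of consecutive powers of one element.
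Note that a torsion-free group need not be orderable, and $AB$ may contain no element
with a unique representation \cite{Pro88}. The usual arguments with extreme elements
are therefore unavailable.

Our second result says that no torsion-free group allows a product to be more concentrated
than the integers do.

\begin{thm}\label{thm:conc}
Let $k_1,\ldots,k_n$ be positive integers, and let $X_1,\ldots,X_n$ be independent
$G$-valued random variables with $\max_x\Prob(X_i=x)\leq 1/k_i$. Let $U_1,\ldots,U_n$ be
independent, with $U_i$ uniform on $\{1,\ldots,k_i\}$. For every finite $C\subset G$,
\[
\Prob(X_1\cdots X_n\in C)\leq \max_{J\subset\Z,\ |J|=|C|}\Prob(U_1+\ldots+U_n\in J).
\]
Consequently each R\'enyi entropy of $X_1\cdots X_n$ is at least the corresponding
R\'enyi entropy of $U_1+\ldots+U_n$.
\end{thm}

The bound is attained in every nontrivial torsion-free group, by taking $X_i=g^{U_i}$
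with $g\neq\id$. In the commutative setting, inequalities of this kind are classical
\cite{HLP,Rog87,Lev01}. The noncommutative Littlewood--Offord problem was introduced by
Tiep and Vu \cite{TV16}. Ju\v{s}kevi\v{c}ius and \v{S}emetulskis \cite{JS19} obtained
the case $k_1=\ldots=k_n=2$ of Theorem~\ref{thm:conc}.

We can now state the EPI.

\begin{thm}\label{thm:epi}
Let $X,Y$ be independent random variables in a torsion-free group, and let
$h_*=\min\{H(X),H(Y)\}$. Then
\[
\N(XY)\geq \exp\big(-16e^{-h_*}\big)\,\big[\N(X)+\N(Y)\big].
\]
In particular, if $X,X'$ are i.i.d., then
$H(XX')\geq H(X)+\frac12\log 2-8e^{-H(X)}$.
\end{thm}

Thus \eqref{eq:tao} holds in every torsion-free group, with the same optimal constant.

With more factors, commutativity does matter. Write $[n]=\{1,\ldots,n\}$. For nonempty
$s\subset[n]$, let $Y_s$ be the product of the $X_i$, $i\in s$, taken in increasing order of $i$.
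A \emph{fractional partition} is a family of weights $\beta_s\geq0$, indexed by the nonempty
subsets of $[n]$, with $\sum_{s\ni i}\beta_s=1$ for every $i$. In Euclidean space, the entropy
power of the full sum dominates the $\beta$-weighted sum of the entropy powers of the subset
sums, for every such $\beta$ \cite{MG}; this extends \cite{ABBN04,MB07}. We determine which
of these inequalities persist.

\begin{thm}\label{thm:frac}
Let $\beta$ be a fractional partition of $[n]$. For independent $X_1,\ldots,X_n$,
put $h_*=\min_i H(X_i)$.
\begin{enumerate}
\item If every $s$ with $\beta_s>0$ is an interval, then in every torsion-free group
\[
\N(Y_{[n]})\geq \exp\big(-16(n-1)e^{-h_*}\big)\sum_s\beta_s\,\N(Y_s).
\]
\item Otherwise, there is a torsion-free group in which
$\N(Y_{[n]})/\sum_s\beta_s\N(Y_s)$ tends to $0$ along a sequence of examples with $h_*\to\infty$.
\end{enumerate}
\end{thm}

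Section~\ref{sec:prelim} contains the combinatorial tools, and Section~\ref{sec:proofs} the
proofs of the four theorems. Theorem~\ref{thm:frac} leaves open what happens for identically
distributed factors, which is the setting of Tao's conjecture. We take this up in
Section~\ref{sec:question}, and close with some remarks in Section~\ref{sec:remarks}.

\section{Combinatorial Preliminaries}
\label{sec:prelim}

We need a supermodularity property, a second moment estimate, and some standard facts
about majorization.

For finite $A,B\subset G$ and an integer $t\geq0$, set
\[
E_t(A,B)=\sum_{x\in G}\big(r_{A,B}(x)-t\big)_+ .
\]
Write $a=|A|$ and $b=|B|$. Since $\sum_x r_{A,B}(x)=ab$, we have
$\sum_{i=1}^t|A\cdot_iB|=\sum_x\min\{r_{A,B}(x),t\}=ab-E_t(A,B)$.
Theorem~\ref{thm:pollard} is therefore equivalent to
\begin{equation}\label{eq:excess}
E_t(A,B)\leq (a-t)(b-t),\qquad 0\leq t\leq\min\{a,b\}.
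\end{equation}

\begin{lem}\label{lem:super}
Fix $B$ and $1\leq t\leq b$, and define
\[
\delta(A)=E_t(A,B)-(|A|-t)(b-t).
\]
The set function $\delta$ is integer-valued and bounded above by $t(b-t)$. It satisfies
$\delta(gA)=\delta(A)$ for all $g\in G$, and it is supermodular:
\[
\delta(A\cup A')+\delta(A\cap A')\geq\delta(A)+\delta(A').
\]
\end{lem}

\begin{proof}
Since $r_{A,B}\leq b$, we have $(r_{A,B}-t)_+\leq r_{A,B}\,(b-t)/b$. Summing gives
$E_t(A,B)\leq|A|(b-t)$, which is the upper bound. Invariance follows from
$r_{gA,B}(gx)=r_{A,B}(x)$.

For fixed $x$, we have $r_{A,B}(x)=|A\cap xB^{-1}|$. Passing from $A,A'$ to $A\cup A',A\cap A'$
preserves the sum of the two corresponding counts and does not decrease their maximum.
As $k\mapsto(k-t)_+$ is convex, each summand of $E_t$ is supermodular in $A$.
The remaining term of $\delta$ is modular.
\end{proof}

By Lemma~\ref{lem:super}, $\delta$ attains its maximum over the finite sets with at least $t$
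elements. We call a maximizer of least cardinality an \emph{atom} for $(B,t)$.

\begin{prop}\label{prop:atom}
If $A$ is an atom for $(B,t)$, then $|A\cap gA|\leq t-1$ for every $g\neq\id$.
\end{prop}

\begin{proof}
Suppose that $|A\cap gA|\geq t$. Then $\delta(A\cap gA)$ and $\delta(A\cup gA)$ are both at
most $\delta(A)$. By Lemma~\ref{lem:super}, their sum is at least $2\delta(A)$. Hence $A\cap gA$
is a maximizer, and minimality of $|A|$ forces $gA=A$. For $y\in A$, all the elements $g^ky$
then lie in the finite set $A$. So $g$ has finite order, and $g=\id$.
\end{proof}

\begin{rmk}
Atoms come from Hamidoune's isoperimetric method \cite{Ham96}. The submodularity of
$A\mapsto\int\min\{\one_A*\one_B,t\}$ was used by Tao \cite{Tao18}, following an idea of
Ruzsa \cite{Ruz92}, to prove a Pollard inequality in compact connected groups. For locally compact
groups without small open subgroups, see Satomi \cite{Sat23}. In a connected group,
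the measure of $A\cap gA$ varies continuously with $g$, so it can be made equal to $t$.
In a discrete group, it can jump from $|A|$ to a value below $t$. The next lemma, a count
of K\H{o}v\'ari--S\'os--Tur\'an type, is what allows us to handle this jump.
\end{rmk}

\begin{lem}\label{lem:second}
Let $t\geq1$, and let $A,B,C\subset G$ be finite. Suppose that $|A\cap gA|\leq t-1$ for all
$g\neq\id$, and that $|C|\geq |B|-t+1$. Then
\[
\sum_{x\in C}r_{A,B}(x)\leq |C|\sqrt{t\,|B|}.
\]
\end{lem}

\begin{proof}
Put $b=|B|$ and $c=|C|$. For $z\in B$, let $d(z)=|Az\cap C|$. The sum to be bounded is
$T=\sum_{z\in B}d(z)$, and clearly $T\leq bc$.

Fix distinct $x,x'\in C$, and put $g=x'x^{-1}\neq\id$. If both $x$ and $x'$ lie in $Az$, then
$x'z^{-1}=g\,xz^{-1}$ lies in $A\cap gA$. This happens for at most $t-1$ values of $z$.
Summing over ordered pairs $(x,x')$ gives
\[
\sum_{z\in B}d(z)\big(d(z)-1\big)\leq(t-1)\,c(c-1).
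\]
Therefore
\[
\sum_{z\in B}d(z)^2\leq bc+(t-1)c(c-1)=(t-1)c^2+c\,(b-t+1)\leq tc^2 .
\]
By the Cauchy--Schwarz inequality, $T^2\leq btc^2$.
\end{proof}

Finally, let $u$ be a finitely supported nonnegative function on a set. Write
$u^\downarrow_1\geq u^\downarrow_2\geq\ldots$ for its values in non-increasing order, padded
with zeros, and put $M_k(u)=u^\downarrow_1+\ldots+u^\downarrow_k$. We write $u\prec v$ if $u$ and $v$
have the same total mass and $M_k(u)\leq M_k(v)$ for all $k$. The two functions need not have
the same domain. The following facts are standard \cite{HLP,MOA}.
\begin{enumerate}
\item[(M1)] If $u$ and $v$ have the same total mass, then $u\prec v$ if and only if
$\sum(u-t)_+\leq\sum(v-t)_+$ for all real $t\geq0$.
\item[(M2)] If $u\prec v$ are probability mass functions, then each R\'enyi entropy of $u$,
including the Shannon entropy, is at least that of $v$.
\item[(M3)] If $u\prec v$ and $u'\prec v'$, where $u$ and $u'$ have the same domain, then
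$\sum uu'\leq\sum_j v^\downarrow_j\,(v')^\downarrow_j$.
\end{enumerate}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:pollard}}

Suppose that \eqref{eq:excess} fails in $G$. Among all counterexamples $(A,B,t)$, choose one
with $t$ as small as possible and, subject to that, with $b=|B|$ as small as possible.
We have $t\geq1$, since $E_0(A,B)=ab$. We also have $b>t$, since both sides of
\eqref{eq:excess} vanish when $b=t$.

Keep $B$ and $t$, and replace $A$ by an atom for $(B,t)$. This does not decrease $\delta$,
so with $a=|A|$ we still have
\begin{equation}\label{eq:counter}
E_t(A,B)\geq(a-t)(b-t)+1 .
\end{equation}
Since $r_{B^{-1},A^{-1}}(x^{-1})=r_{A,B}(x)$, the triple $(B^{-1},A^{-1},t)$ is a counterexample
as well. The minimality of $b$ thus gives $a\geq b$.

Let $C=\{x:r_{A,B}(x)>t\}$ and $c=|C|$. We bound $c$ from both sides. Each point of $C$
contributes at most $b-t$ to $E_t(A,B)$, so \eqref{eq:counter} implies
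\begin{equation}\label{eq:clower}
c\geq a-t+1\geq b-t+1 .
\end{equation}
Each point of $C$ contributes one more to $E_{t-1}(A,B)$ than to $E_t(A,B)$.
By the minimality of $t$,
\[
E_t(A,B)+c\leq E_{t-1}(A,B)\leq(a-t+1)(b-t+1)=(a-t)(b-t)+a+b-2t+1 .
\]
Combining this with \eqref{eq:counter} and $b\leq a$ gives
\begin{equation}\label{eq:cupper}
c\leq a+b-2t\leq 2(a-t).
\end{equation}

Proposition~\ref{prop:atom} and \eqref{eq:clower} are the hypotheses of Lemma~\ref{lem:second}.
That lemma, the inequality $\sqrt{bt}\leq(b+t)/2$, and \eqref{eq:cupper} yield
\[
E_t(A,B)=\sum_{x\in C}r_{A,B}(x)-tc\leq c\,\big(\sqrt{bt}-t\big)\leq c\,\frac{b-t}{2}\leq(a-t)(b-t).
\]
This contradicts \eqref{eq:counter}. \qed

\subsection{Proof of Theorem~\ref{thm:conc}}

We first restate Theorem~\ref{thm:pollard} in terms of majorization. Let $A,B\subset G$ be
nonempty and finite, and let $I,J$ be intervals of integers with $|I|=a$ and $|J|=b$.
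Put $m=\min\{a,b\}$. The convolution $\one_I*\one_J$ on $\Z$ takes each of the values
$1,\ldots,m-1$ twice, and takes the value $m$ exactly $|a-b|+1$ times. Hence
$\sum(\one_I*\one_J-t)_+=(a-t)(b-t)$ for $t=0,\ldots,m$. Both $r_{A,B}$ and $\one_I*\one_J$ are
integer-valued and at most $m$, so the sums in (M1) are affine in $t$ between consecutive
integers and vanish for $t\geq m$. Thus \eqref{eq:excess} gives
\begin{equation}\label{eq:maj}
r_{A,B}\prec\one_I*\one_J .
\end{equation}

Next we pass to extreme points (compare \cite{MG}; see also \cite{Rog87}). The probability mass
functions on a given finite set that are bounded by $1/k$ form a polytope. At an extreme point,
at most one value lies strictly between $0$ and $1/k$, since two such values could be perturbed
in opposite directions. Since $k$ is an integer, there is in fact no such value. The extreme
points are therefore the uniform distributions on $k$-element subsets. The probability
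$\Prob(X_1\cdots X_n\in C)$ is linear in the law of each factor. So we may assume that $X_i$
is uniform on a set $A_i$ with $|A_i|=k_i$.

Let $I_i=\{1,\ldots,k_i\}$. It remains to prove that
\[
u_n:=\one_{A_1}*\cdots*\one_{A_n}\ \prec\ v_n:=\one_{I_1}*\cdots*\one_{I_n}.
\]
We use induction on $n$; the case $n=1$ is trivial. Let $C\subset G$ have $c\geq1$ elements, and
let $J$ be an interval of $c$ integers. Define
\[
w(y)=|\{z\in A_n:yz\in C\}|=r_{C,A_n^{-1}}(y),\qquad w^\sharp=\one_J*\one_{-I_n}.
\]
By \eqref{eq:maj}, $w\prec w^\sharp$. The induction hypothesis and (M3) give
\begin{equation}\label{eq:pair}
\sum_{x\in C}u_n(x)=\sum_{y\in G}u_{n-1}(y)\,w(y)\leq\sum_j(v_{n-1})^\downarrow_j\,(w^\sharp)^\downarrow_j .
\end{equation}

The sequences $v_{n-1}$ and $w^\sharp$ are convolutions of indicators of intervals. Each is
therefore symmetric about a point of $\frac12\Z$, and non-increasing in the distance from that
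point. Translate $J$ so that the two centers differ by $0$ or $\frac12$, and choose a point
$\xi\in\frac14+\frac12\Z$ at distance $\frac14$ from both. The distances from $\xi$ to distinct
integers differ by at least $\frac12$. Listing $\Z$ by increasing distance from $\xi$ thus puts
both sequences in non-increasing order. Hence the right side of \eqref{eq:pair} equals
\[
\sum_{y\in\Z}v_{n-1}(y)\,w^\sharp(y)=\sum_{x\in J}v_n(x)\leq M_c(v_n).
\]
This completes the induction. The assertion about R\'enyi entropies follows from (M2). \qed

\subsection{Proof of Theorem~\ref{thm:epi}}

Let $H_2$ denote the binary entropy function. We begin with the case in which $X$ has no large
point masses. Rearrangement has been used for related purposes on $\R$ in \cite{WM14}, and on
cyclic groups in \cite{MWW21}.

\begin{prop}\label{prop:light}
Let $X,Y$ be independent and $G$-valued, with $\max_x\Prob(X=x)\leq\theta$. For every $\lambda\in[0,1]$,
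\[
H(XY)\geq\lambda H(X)+(1-\lambda)H(Y)+\tfrac12H_2(\lambda)-2\theta\log2 .
\]
\end{prop}

\begin{proof}
For nonempty finite $A,B\subset G$ of sizes $a,b$, consider the trapezoid on $\R$ given by
\[
\psi_{a,b}(z)=\big(\one_{[-a/2,a/2]}*\one_{[-b/2,b/2]}\big)(z)
=\min\Big\{a,\ b,\ \Big(\frac{a+b}2-|z|\Big)_+\Big\}.
\]
For $0\leq t\leq\min\{a,b\}$, it satisfies $\int(\psi_{a,b}-t)_+=(a-t)(b-t)$.

Suppose that $k+a+b$ is even, and let $t$ be the point of $[0,\min\{a,b\}]$ nearest to $(a+b-k)/2$.
Then $t$ is an integer, $\psi_{a,b}\geq t$ on $[-k/2,k/2]$, and $\psi_{a,b}\leq t$ elsewhere.
By \eqref{eq:excess},
\[
M_k(r_{A,B})\leq tk+E_t(A,B)\leq tk+\int(\psi_{a,b}-t)_+=\int_{-k/2}^{k/2}\psi_{a,b}.
\]
If $k+a+b$ is odd, we apply this with $k+1$ in place of $k$. In either case,
\begin{equation}\label{eq:shift}
M_k(r_{A,B})\leq\int_{-(k+1)/2}^{(k+1)/2}\psi_{a,b}.
\end{equation}

Let $f$ and $g$ be the laws of $X$ and $Y$. Let $\hat f$ be the density on $\R$ that equals
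$f_j^\downarrow$ on the cell $Q_j=\{z:(j-1)/2\leq|z|<j/2\}$, and define $\hat g$ in the same way.
Each cell has length $1$, so $h(\hat f)=H(X)$ and $h(\hat g)=H(Y)$. Put $v=\hat f*\hat g$.
With $A_\sigma=\{f>\sigma\}$ and $B_\sigma=\{g>\sigma\}$, we have
\[
f*g=\int_0^\infty\!\!\int_0^\infty r_{A_\sigma,B_{\sigma'}}\,d\sigma\,d\sigma',\qquad
v=\int_0^\infty\!\!\int_0^\infty\psi_{|A_\sigma|,|B_{\sigma'}|}\,d\sigma\,d\sigma' ,
\]
where empty level sets contribute zero. In particular, $v$ is even and non-increasing on
$[0,\infty)$, so the masses $\pi_j=\int_{Q_j}v$ form a non-increasing sequence $\pi$.

Integrating \eqref{eq:shift} gives $M_k(f*g)\leq\pi_1+\ldots+\pi_{k+1}$ for all $k\geq1$. That is,
\[
f*g\prec(\pi_1+\pi_2,\ \pi_3,\ \pi_4,\ldots).
\]
Merging the first two masses lowers the entropy of $\pi$ by at most $(\pi_1+\pi_2)\log2$. This is
at most $2\theta\log2$, because $v\leq\max\hat f\leq\theta$. Jensen's inequality on each cell
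gives $H(\pi)\geq h(v)$. By (M2), therefore,
\[
H(XY)\geq h(v)-2\theta\log2 .
\]
Finally, \eqref{eq:epi} and the weighted arithmetic-geometric mean inequality give
\begin{equation}\label{eq:linear}
h(v)\geq\tfrac12\log\big[\N(X)+\N(Y)\big]\geq\lambda H(X)+(1-\lambda)H(Y)+\tfrac12H_2(\lambda),
\end{equation}
which finishes the proof.
\end{proof}

We now treat the large point masses separately; separations of this kind also appear in
\cite{HAT14,Wan26}. Since $H(XY)=H(Y^{-1}X^{-1})$, we may assume that $H(X)\geq H(Y)=h_*$. Set
\[
\lambda=\frac{\N(X)}{\N(X)+\N(Y)}\geq\frac12,\qquad \eta=\tfrac12H_2(\lambda),\qquad\theta=2e^{1-h_*}.
\]
For this $\lambda$, the second inequality in \eqref{eq:linear} is an equality. Moreover,
$2\theta\log2=(4e\log2)\,e^{-h_*}\leq8e^{-h_*}$. So it suffices to prove that
\begin{equation}\label{eq:goal}
H(XY)\geq\lambda H(X)+(1-\lambda)H(Y)+\eta-2\theta\log2 .
\end{equation}

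Let $D=\{x:\Prob(X=x)>\theta\}$ and $p=\Prob(X\in D)$. If $p=0$, then \eqref{eq:goal} is
Proposition~\ref{prop:light}. The case $p=1$ cannot occur, since it would give
$H(X)\leq\log(1/\theta)<h_*$.

Suppose then that $0<p<1$. Let $X_1$ and $X_0$ be independent of $Y$, with the laws of $X$ conditioned
on $D$ and on its complement, respectively. We have $H(X_1)\leq\log|D|\leq\log(p/\theta)$ and
$H_2(p)\leq p\log(e/p)$. Hence
\begin{equation}\label{eq:split}
(1-p)H(X_0)=H(X)-H_2(p)-pH(X_1)\geq H(X)-p\log\frac e\theta=H(X)-pH(Y)+p\log2 .
\end{equation}
The point masses of $X_0$ are at most $\theta/(1-p)$, and $H(X_1Y)\geq H(Y)$. Using the concavity of
entropy, then Proposition~\ref{prop:light}, and then \eqref{eq:split}, we obtain
\begin{align*}
H(XY)&\geq(1-p)H(X_0Y)+pH(X_1Y)\\
&\geq(1-p)\big[\lambda H(X_0)+(1-\lambda)H(Y)+\eta\big]-2\theta\log2+pH(Y)\\
&\geq\lambda H(X)+(1-\lambda)H(Y)+\eta-2\theta\log2+p\,(\lambda\log2-\eta).
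\end{align*}
The last term is nonnegative, because $\eta\leq\frac12\log2\leq\lambda\log2$. This proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem~\ref{thm:frac}}

For the first assertion, we identify the extreme points of the polytope of fractional partitions
supported on intervals. Regard the interval $\{i+1,\ldots,j\}$ as an arc from $i$ to $j$ in a directed
graph on $\{0,\ldots,n\}$. The condition $\sum_{s\ni l}\beta_s=1$ says that the arcs passing from
$\{0,\ldots,l-1\}$ to $\{l,\ldots,n\}$ have total weight $1$. Subtracting consecutive conditions shows
that $\beta$ is a unit flow from $0$ to $n$. As the graph is acyclic, $\beta$ is a convex combination of
paths from $0$ to $n$, and these are the partitions of $[n]$ into intervals.

It is thus enough to consider a partition into intervals $s_1,\ldots,s_m$, listed from left to right.
Then $Y_{[n]}=Y_{s_1}\cdots Y_{s_m}$, and every $Y_s$ has entropy at least $h_*$. Applying
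Theorem~\ref{thm:epi} $m-1$ times gives the assertion.

For the second assertion, suppose that $\beta_s>0$, and that some $j\notin s$ lies between two elements
of $s$. Let $G=\Z^2\rtimes\Z$, where a generator $\tau$ of $\Z$ interchanges, by conjugation, the two
generators $\alpha,\gamma$ of $\Z^2$. This group is torsion-free. Let $V_1,\ldots,V_n$ be independent and
uniform on $\{1,\ldots,L\}$, and put
\[
X_l=\alpha^{V_l}\ \ (l<j),\qquad X_j=\alpha^{V_j}\tau,\qquad X_l=\gamma^{V_l}\ \ (l>j).
\]
Then $h_*=\log L$. We have $Y_{[n]}=\alpha^{V_1+\ldots+V_n}\tau$, so $\N(Y_{[n]})\leq n^2L^2$.
On the other hand, $Y_s=\alpha^{W}\gamma^{W'}$, where $W$ and $W'$ are independent and each has entropy
at least $\log L$. So $\N(Y_s)\geq L^4$, and we let $L\to\infty$. \qed

\section{Discussion of a question}
\label{sec:question}

Let $X_1,X_2,\ldots$ be i.i.d., and put $S_n=X_1\cdots X_n$. For abelian groups, the following question was
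raised as a conjecture by Tao \cite{Tao10} and answered affirmatively by Liu \cite{Liu26}.

\begin{question}\label{q:mono}
For fixed $n$, is it true in every torsion-free group that
\[
H(S_{n+1})-H(S_n)\geq\frac12\log\frac{n+1}n-o(1)\quad\text{as }H(X_1)\to\infty\,?
\]
\end{question}

Theorem~\ref{thm:epi} gives a positive answer for $n=1$. It also gives the right order of magnitude for
all $n$. Indeed, $H(S_{n+1})-H(S_n)$ is the mutual information between $X_1$ and $S_{n+1}$, and so is
non-increasing in $n$ by data processing \cite{KV83}. Hence
\[
H(S_{n+1})-H(S_n)\geq\frac{H(S_{2n})-H(S_n)}n\geq\frac{\log2-16e^{-H(X_1)}}{2n}.
\]
Nevertheless, the answer to Question~\ref{q:mono} is negative. Consider the Klein bottle group
$\langle\alpha,\tau\mid\tau\alpha\tau^{-1}=\alpha^{-1}\rangle=\Z\rtimes\Z$, which is torsion-free.

\begin{prop}\label{prop:klein}
For every even $n\geq2$, there is a sequence of laws on the Klein bottle group along which
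$H(X_1)\to\infty$ and $H(S_{n+1})-H(S_n)$ converges to a limit strictly smaller than
$\frac12\log\frac{n+1}n$.
\end{prop}

\begin{proof}
If $X_i=\alpha^{V_i}\tau$ with $V_i$ i.i.d.\ integers, then
$S_m=\alpha^{V_1-V_2+\ldots\pm V_m}\,\tau^m$. So we must compare the entropies of alternating sums.

We do this first on $\R$. Let $\varphi_m$ be the centered Gaussian density of variance $m$. For small
$\epsilon>0$, let $W_i$ be i.i.d.\ with density $w(x)=\varphi_1(x)(1+\epsilon\sin x)$. Put
$Z_m=W_1-W_2+\ldots\pm W_m$, and let $\chi_m$ be $1$ for odd $m$ and $0$ for even $m$.
With $\zeta_i$ independent standard Gaussians, the density of $Z_m$ is $\varphi_m(1+\rho_m)$, where
\[
1+\rho_m(z)=\Ex\Big[\prod_{i=1}^m\big(1+(-1)^{i-1}\epsilon\sin\zeta_i\big)\ \Big|\ \sum_{i=1}^m\zeta_i=z\Big].
\]
Given the sum, each $\zeta_i$ is Gaussian with mean $z/m$ and variance $1-1/m$. Thus, uniformly in $z$,
\[
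\rho_m(z)=\epsilon\,\chi_m\,e^{-(1-1/m)/2}\sin(z/m)+O_m(\epsilon^2).
\]
Since $\int\varphi_m\rho_m=0$ and $\int\varphi_m(z)\sin^2(z/m)\,dz=(1-e^{-2/m})/2$, the relative entropy of
$Z_m$ with respect to $\varphi_m$ is
\[
D_m=\frac12\int\varphi_m\rho_m^2+O_m(\epsilon^3)=\chi_m\frac{\epsilon^2}{2e}\sinh\frac1m+O_m(\epsilon^3).
\]
Also $\Ex W_1=\epsilon e^{-1/2}$ and $\Ex W_1^2=1$, so $\Ex Z_m^2=m-(m-\chi_m)\epsilon^2/e$. Therefore
\begin{align*}
h(Z_m)&=\frac12\log(2\pi m)+\frac{\Ex Z_m^2}{2m}-D_m\\
&=\frac12\log(2\pi em)-\frac{\epsilon^2}{2e}-\chi_m\frac{\epsilon^2}{2e}\Big(\sinh\frac1m-\frac1m\Big)+O_m(\epsilon^3).
\end{align*}
As $\sinh x>x$ for $x>0$ and $n$ is even, we can fix $\epsilon>0$ so that
$h(Z_{n+1})-h(Z_n)<\frac12\log\frac{n+1}n$.

Now let $\Prob(V_i=k)$ be proportional to $w(k/L)$ for integers $|k|\leq L^2$, and zero otherwise. Define
\[
p_L(z)=L\,\Prob\big(V_1-V_2+\ldots\pm V_m=\lfloor Lz\rfloor\big).
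\]
By convergence of Riemann sums, $p_L$ tends pointwise to the density of $Z_m$ as $L\to\infty$.
Since $\Prob(V_i=k)\leq C L^{-1}e^{-k^2/(2L^2)}$, we also have $p_L(z)\leq C_me^{-c_mz^2}$, with positive
constants that do not depend on $L$. By dominated convergence,
\[
H(S_m)-\log L=-\int p_L\log p_L\longrightarrow h(Z_m).
\]
Taking $m=1$, $n$ and $n+1$ proves the proposition.
\end{proof}

We do not know the answer to Question~\ref{q:mono} for odd $n\geq3$, or for groups that contain no copy
of the Klein bottle group.

\section{Remarks}
\label{sec:remarks}

\begin{enumerate}

\item Theorem~\ref{thm:pollard} and its consequences solve several extremal counting problems in an
arbitrary torsion-free group. For example, let $A,B,C$ have $k$ elements each. By \eqref{eq:maj}, the equation
$yz=x$ has at most $\lceil3k^2/4\rceil$ solutions in $A\times B\times C$, and the multiplicative energy
$\sum_xr_{A,B}(x)^2$ is at most $(2k^3+k)/3$. Both bounds are attained by geometric progressions.

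\item The absence of torsion enters only in the last line of the proof of Proposition~\ref{prop:atom}. It cannot be
dropped, since the inequality of Theorem~\ref{thm:pollard} fails for $t=1$ when $A=B$ is a nontrivial finite subgroup.
For given $|A|$ and $|B|$, the inequality does hold in every group whose nontrivial elements all have
sufficiently large order: otherwise, an ultraproduct of counterexamples would be a torsion-free counterexample.
Let $p$ be the least order of a nontrivial element. We have not proved the exact bound
$t\min\{p,|A|+|B|-t\}$ for arbitrary groups with torsion.

\item The leading term in Theorem~\ref{thm:epi} is optimal in every nontrivial torsion-free group, as one sees from
discretized Gaussians on an infinite cyclic subgroup. We do not claim that the error term is optimal.
It comes from the passage from $k$ to $k+1$ in \eqref{eq:shift}, which corrects a parity mismatch between
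intervals in $\Z$ and in $\R$. Theorems~\ref{thm:pollard} and~\ref{thm:conc} involve no such loss.

\end{enumerate}

\end{document}
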